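\documentclass[12pt,fleqn]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\begin{document}
\title{\normalsize\bf ENTIRE MAXIMAL GRAPHS OF ANY CODIMENSION\\
IN CURVED PSEUDO-RIEMANNIAN PRODUCTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $(\Sigma_1^m,g_1)$ and $(\Sigma_2^n,g_2)$ be complete Riemannian manifolds
with $\Ric_1\ge0$, whose sectional curvatures satisfy $K_1\ge\kappa\ge K_2$ for
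some constant $\kappa$. We prove that an entire maximal spacelike graph $M$ in
$(\Sigma_1\times\Sigma_2,g_1-g_2)$, defined by $f:\Sigma_1\to\Sigma_2$, is totally
geodesic unless the image of $f$ lies on a geodesic. If $\kappa\ge0$, then $M$ is
always totally geodesic, while for $\kappa<0$ the exception occurs. The dimensions
are arbitrary, and we assume neither completeness of $M$ nor any integrability,
growth or boundedness condition. Under this form of the curvature comparison, the
result removes the additional hypotheses from the main theorem of Li and
Salavessa, and extends their theorem on surfaces to all dimensions.
\end{abstract}

\section{Introduction and statement of main results}

Entire maximal spacelike graphs in Minkowski space $\R^{m+1}_1$ are hyperplanes.
This Lorentzian form of Bernstein's theorem is due to Calabi \cite{c} for $m\le4$
and to Cheng and Yau \cite{cy} in general. Ishihara \cite{i} and Jost and Xin
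\cite{jx} extended it to $\R^{m+n}_n$. For curved ambient spaces, Albujer and
Al\'{\i}as \cite{aa} proved that entire maximal graphs over a complete surface of
nonnegative curvature are totally geodesic.

Let $(\Sigma_1^m,g_1)$ and $(\Sigma_2^n,g_2)$ be connected Riemannian manifolds,
$m\ge2$, with sectional curvatures $K_1$, $K_2$, and give
$\Sigma_1\times\Sigma_2$ the metric $\bar g=g_1-g_2$. An \emph{entire spacelike
graph} $M$ is the graph of a smooth map $f:\Sigma_1\to\Sigma_2$ for which
$g=g_1-f^*g_2$ is positive definite. We write $B$ for its second fundamental form
and $H=\mathrm{trace}_gB$, and define the hyperbolic angle by
$\cosh\theta=(\det_{g_1}g)^{-1/2}$. The graph is \emph{maximal} if $H=0$, and a
\emph{slice} if $f$ is constant.

Li and Salavessa \cite{ls} studied complete graphs with parallel mean curvature
under the conditions $\Ric_1\ge0$ and $K_1(p)\ge K_2(f(p))$. By their main
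theorem, $M$ is totally geodesic if $\|df\|\,\|B\|$ is integrable. If instead
$K_1$, $K_2$ and $\theta$ are bounded, then $M$ is maximal, and a gap
$K_1-K_2\ge\ep>0$ outside a compact set prevents $f$ from having rank at least two
at infinity. For maximal surfaces they needed no additional hypothesis, because
the surface is parabolic. Growth conditions on $\theta$ were considered by Dong
\cite{d} in the flat case and by Zhao \cite{z} in curved products. Hypersurfaces
subject to further restrictions are treated in \cite{cpr}, and the Riemannian
problem for hypersurfaces of linear growth in \cite{cgmr}. Our main theorem has
only curvature hypotheses.

\begin{Theorem}\label{main}
Let $\Sigma_1$ and $\Sigma_2$ be complete, with $\Ric_1\ge0$ and
$K_1\ge\kappa\ge K_2$ for some constant $\kappa$. Let $M$ be an entire maximal
spacelike graph, defined by $f$. Then:\\[1mm]
$(i)$~ If $\kappa>0$, then $M$ is a slice.\\[1mm]
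$(ii)$~ If $\kappa=0$, then $M$ is totally geodesic. If the universal cover of
$\Sigma_1$ is written as $\R^k\times\Sigma'$, where $\Sigma'$ contains no line,
the lift of $f$ depends only on the factor $\R^k$. In particular $M$ is a slice if
$\Ric_1>0$ at some point.\\[1mm]
$(iii)$~ If $\kappa<0$, the image of $f$ lies on a geodesic of $\Sigma_2$.
\end{Theorem}
\noindent
Part $(i)$ is the compact case of \cite{ls}; the new statements are $(ii)$ and
$(iii)$. They show that the Bernstein property can fail only for graphs which are
hypersurfaces of a totally geodesic $\Sigma_1\times\gamma$. It does fail there.
In section 6 we give, for all $m\ge4$ and $n\ge1$, complete examples as in $(iii)$,
with bounded angle, that are not totally geodesic.

Parallel mean curvature is handled by the next estimate. It is of the Heinz--Chern
type found in \cite{sal,ls,d,z}, and it is an equality for the hyperboloids of
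$\R^{m+1}_1$.

\begin{Proposition}\label{heinz}
Let $\Sigma_1$ be complete with $\Ric_1\ge0$, and let $M$ be an entire spacelike
graph with parallel mean curvature. Then $\sup_{B_r}\sinh\theta\ge r|H|/m$ on
every geodesic ball $B_r$ of $\Sigma_1$.
\end{Proposition}

\begin{Corollary}\label{cor}
Theorem \ref{main} holds for entire graphs with parallel mean curvature such that
$\liminf_{r\to\infty}r^{-1}\sup_{B_r}\cosh\theta=0$.
\end{Corollary}

In one respect our hypothesis is stronger than that of \cite{ls}. We take
$\Sigma_2$ complete and compare $K_1$ and $K_2$ through a constant, rather than at
the points $p$ and $f(p)$ only. We do not know whether the dichotomy of
Theorem \ref{main} holds under the pointwise comparison. Two of our steps do. The
condition $K_1(p)\ge\max\{0,K_2(f(p))\}$ makes every entire maximal graph over a
complete base complete (Lemma \ref{complete}), and totally geodesic when
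$\Sigma_1=\R^m$ (Proposition \ref{flat}).

The proofs in flat space rest on Simons' identity, which here would involve
derivatives of the curvature. We use instead the Bochner formula for the
projections of $M$ onto the factors. Section 2 contains this computation. In
section 3 we show that a projection with bounded differential produces long, almost
minimizing segments. Sections 4 and 5 deal with $\kappa=0$ and $\kappa<0$, and
section 6 contains the proofs of the statements above and the examples.

\section{Maximal graphs in pseudo-Riemannian products}

In sections 2--5, $M$ is an entire maximal graph, and both factors are complete and
simply connected. We identify $M$ with $(\Sigma_1,g)$ and fix a point $o$. The
symbols $\nabla$, $\Delta$, $\Ric$ refer to $g$, and $D$, $\Delta_1$ to $g_1$.
The distance of $\Sigma_i$ is $d_i$, normal vectors are measured with $-\bar g$,
and $\avg$ denotes a mean value. Inequalities for the Laplacian of a Lipschitz
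function are meant in the sense of distributions.

Let $a_i$ be a $g_1$-orthonormal basis of eigenvectors of $f^*g_2$, with eigenvalues
$1>\lambda_1^2\ge\dots\ge\lambda_m^2$, $\lambda_i\ge0$. Put
\[
c_i=(1-\lambda_i^2)^{-1/2},\qquad\sigma_i=\lambda_ic_i,\qquad
E=|df|_g^2=\sum_i\sigma_i^2 .
\]
The vectors $c_i(a_i+df(a_i))$ form an orthonormal basis of $TM$, and
$dV_g\le dV_{g_1}$. If $\pi$ is the projection of $M$ onto a factor of the ambient
space, then $\nabla d\pi=d\pi\circ B$, so $\pi$ is harmonic. Hence, for a function
$u$ on $\Sigma_1$,
\begin{equation}\label{lap}
\Delta u=\Delta_1u+\sum_i\sigma_i^2D^2u(a_i,a_i),\qquad
|\nabla u|^2\le(1+E)|Du|^2 .
\end{equation}
In any orthonormal basis $e_j$ of $TM$ the Gauss equation gives
\begin{equation}\label{gauss}
\Ric(v,v)=|B(v,\cdot)|^2+\sum_j\bar R(v,e_j,v,e_j),\qquad\bar R=R_1-R_2 .
\end{equation}

Suppose $\Sigma_1=\R^k\times\Sigma'$, where $k\ge0$ and $\dim\Sigma'\ge1$. Let $g'$
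and $R'$ be the metric and curvature of $\Sigma'$, and let $x:M\to\R^k$ and
$\pi:M\to\Sigma'$ be the projections. We work in one of two situations:\\[1mm]
(A)~ $k=0$, $\Ric_1\ge0$ and $K_1\ge K_2$;\qquad (B)~ $K_1\ge0\ge K_2$.\\[1mm]
In situation (B), equation (\ref{gauss}) implies
\begin{equation}\label{ric}
\Ric(v,v)\ge|B(v,\cdot)|^2 .
\end{equation}
For a unit vector $\xi$ of $\Sigma'$, the form $\alpha=g'(d\pi,\xi)$ is the
restriction of $\bar g(\cdot,\xi)$ to $M$, so $|\alpha|^2=1+|\xi^\perp|^2$. Thus the
nonzero singular values $s_i$ of $d\pi$ are at least $1$. We call the largest one,
$\nu$, the \emph{stretch} of $\pi$. It is identically $1$ exactly when $df$ vanishes
on $T\Sigma'$, and $\nu=c_1$ if $k=0$. Taking for $e_i$ the singular directions, set
\[
E'=|d\pi|^2,\qquad\beta^2=|\nabla d\pi|^2+\sum_is_i^2|B(e_i,\cdot)|^2 .
\]

\begin{Lemma}\label{boch}
Assume {\rm(A)} or {\rm(B)}. Then $\Delta E'\ge2\beta^2$. Given $p\in M$, choose
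$\xi$ with $|\alpha|=\nu$ at $p$, extend it by parallel transport along the
geodesics of $M$ from $p$, and put $T=\nabla\alpha/|\alpha|$. Then $|\alpha|\le\nu$
near $p$, and at $p$
\begin{equation}\label{kato}
|T(v,\cdot)|\le|B(v,\cdot)|,\qquad
\Delta\log|\alpha|\ge\frac{|T|^2}{m}\ge\frac{|\nabla\log|\alpha||^2}{m}.
\end{equation}
Moreover $\nu^{-1/m}$ is superharmonic, $\nu$ is subharmonic, and
$|(\log\nu)'|\le|B(\gamma',\cdot)|$ almost everywhere along any smooth curve
$\gamma$.
\end{Lemma}
\noindent{\bf Proof.}
Let $\rho_i=\sum_jR'(d\pi e_i,d\pi e_j,d\pi e_i,d\pi e_j)$. We claim that
\begin{equation}\label{claim}
s_i^2\,\Ric(e_i,e_i)-\rho_i\ge s_i^2|B(e_i,\cdot)|^2 .
\end{equation}
In (B) we have $\sum_j\bar R(e_i,e_j,e_i,e_j)\ge\rho_i\ge0$, and either $s_i\ge1$ or
$s_i=\rho_i=0$. In (A) we have $s_i=c_i$, and the difference of the two sides is
\[
c_i^2\sigma_i^2\Big(\Ric_1(a_i,a_i)+\sum_{j\ne i}\sigma_j^2
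\big[K_1(a_i,a_j)-K_2(df\,a_i,df\,a_j)\big]\Big)\ge0,
\]
where the terms with $\sigma_i\sigma_j=0$ are omitted. This proves (\ref{claim}).
The Bochner formula
$\frac12\Delta E'=|\nabla d\pi|^2+\sum_i(s_i^2\Ric(e_i,e_i)-\rho_i)$ now gives the
first assertion.

At $p$ we have $\nabla\xi=0$ and $\Delta\xi=0$, and we may take
$\alpha=\nu\la e_1,\cdot\ra$. Hence $\nabla\alpha=\bar g(B,\xi)$ is symmetric and
trace free, and $|T(v,\cdot)|\le|B(v,\cdot)|$ because $|\xi^\perp|\le|\alpha|$. The
Weitzenb\"ock formula for $d\pi$ gives
$\frac12\Delta|\alpha|^2=|\nabla\alpha|^2+\nu^2\Ric(e_1,e_1)-\rho_1$. Since
$d\log|\alpha|=T(e_1,\cdot)$,
\[
\Delta\log|\alpha|\ge|T|^2+|B(e_1,\cdot)|^2-2|T(e_1,\cdot)|^2
\ge|T|^2-|T(e_1,\cdot)|^2\ge|T|^2/m .
\]
The last step is the usual inequality for trace free symmetric matrices. It follows
that $|\alpha|^{-1/m}$ is an upper barrier for $\nu^{-1/m}$ at $p$, with nonpositive
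Laplacian there. So $\nu^{-1/m}$ is superharmonic, and $\nu$ is subharmonic. Finally,
along $\gamma$ the function $\nu$ is the maximum of $|\alpha|$ over the parallel unit
fields $\xi$, and each of these satisfies
$|(\log|\alpha|)'|\le|B(\gamma',\cdot)|$. \qed\\[2mm]

A metric that is bi-Lipschitz to a complete metric of nonnegative Ricci curvature
satisfies volume doubling, the Poincar\'e inequality and the weak Harnack inequality
\cite{sc}. The latter states that if $u\ge0$ and $\Delta u\le a$ on a ball $B_{2r}$,
for a constant $a\ge0$, then
\begin{equation}\label{wh}
\avg_{B_r}u\le C\big(\inf_{B_r}u+ar^2\big).
\end{equation}
We recall a consequence which goes back to Li \cite{li}; see also \cite{ccm,cgmr}.

\begin{Lemma}\label{mean}
For such a metric, a bounded subharmonic function $u$ satisfies
$\avg_{B_r}(\sup u-u)\to0$ as $r\to\infty$. If $u$ is smooth, then also
$r^2\avg_{B_r}\Delta u\to0$.
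\end{Lemma}
\noindent{\bf Proof.}
The first limit is (\ref{wh}) for $w=\sup u-u$. For the second we may assume $w>0$.
Let $\chi$ be a cut-off function for $B_r\subset B_{2r}$. Testing $\Delta w\le0$ with
$\chi^2w^{-1/2}$ gives
$\int\chi^2w^{-3/2}|\nabla w|^2\le16\int w^{1/2}|\nabla\chi|^2$. Thus
$\int\chi^2|\nabla w|^2=o(r^{-2}\vol B_r)$, and the same bound follows for
$\int\chi^2\Delta u=2\int\chi\la\nabla\chi,\nabla w\ra$. \qed

\section{Graphs of bounded stretch}

From now on $K_2\le0$, so $\Sigma_2$ is a Cartan--Hadamard manifold. For $p,q\in M$
put
\[
s(p,q)=\mathrm{dist}_{\Sigma'}(\pi(p),\pi(q)),\qquad
\Phi(p,q)=d_2(f(p),f(q))^2-|x(p)-x(q)|^2 .
\]
The function $\Phi$ is smooth. Since $f$ is $1$-Lipschitz, the projections are
harmonic, and the Hessian of $d_2^2$ is at least $2g_2$, we have
\begin{equation}\label{Phi}
\Phi\le s^2,\qquad\Delta\Phi(q,\cdot)\ge2(|df|^2-|dx|^2)=2(E'-m).
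\end{equation}
If $\Lambda=\sup\nu$ is finite, then $g\ge\Lambda^{-2}g'$. This says that
$f^*g_2\le dx^2+L^2g'$, where $L^2=1-\Lambda^{-2}$. Therefore
\begin{equation}\label{PhiL}
\Phi\le L^2s^2 .
\end{equation}
We show that (\ref{PhiL}) is almost attained by points on opposite sides of $o$.

\begin{Proposition}\label{bounded}
Assume {\rm(A)} or {\rm(B)}, that $M$ is complete, and that $1<\Lambda<\infty$. Given
$\ep\in(0,1)$, for all large $r$ there are $p_\pm\in M$ with
\[
s(o,p_\pm)\le(1+\ep)r,\qquad\Phi(p_-,p_+)\ge(2-\ep)^2L^2r^2 .
\]
\end{Proposition}
\noindent{\bf Proof.}
In (A) the metric $g$ is bi-Lipschitz to $g_1$, and in (B) it has $\Ric\ge0$. So
(\ref{wh}) and Lemma \ref{mean} apply. Multiply all metrics by $r^{-2}$, and let
$B_t$ be the balls of $M$ about $o$. By Lemmas \ref{boch} and \ref{mean}, on each
fixed ball $\avg\beta^2\to0$ and $\avg(\Lambda-\nu)\to0$ as $r\to\infty$. Below,
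$o(1)$ refers to this limit, and $C$ is independent of $r$ and of the small
parameters $\eta$, $\eta_1$.

\emph{A family of curves.} Fix $\eta>0$ and an integer $N$ with $(1-\eta)^N\le\eta$.
Put $P=(\Lambda^{-2}d\pi^*d\pi)^N$. Then $0\le P\le I$ and
$|\nabla P|\le CN\beta$. Also $|B(v,\cdot)|\le\beta|v|$ and $|d\pi(v)|\ge|v|$ for $v$
in the image of $P$. The flow of the Hamiltonian $\frac12\la P\xi,\xi\ra$ on
$T^*M=TM$ is given by
\[
c'=P\xi,\qquad\nabla_t\xi=-\tfrac12\la(\nabla P)\xi,\xi\ra ,
\]
and it preserves the Liouville measure. Choose the initial condition uniformly in the
set $\{c(0)\in B_\eta,\ |\xi|\le2,\ |P\xi|\ge\frac12\}$. For large $r$ we have
$\|P\|\ge\frac12$ on half of $B_\eta$, so this set has measure at least
$C(\eta)^{-1}\vol B_{13}$. Run the flow for $|t|\le4$, stopping if $|\xi|$ reaches
$3$. The curve stays in $B_{13}$, and invariance of the measure gives
\begin{equation}\label{liou}
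\EE\int F(c(t))\,dt\le C(\eta)\avg_{B_{13}}F\qquad\mbox{for every }F\ge0 .
\end{equation}

\emph{Choice of one curve.} Let $\{q_i\}$ be a maximal $\eta_1$-separated subset of
$B_{13}$, with $\eta_1\le\eta$. Its cardinality is bounded independently of $r$, and
the balls $B(q_i,\eta_1)$ have bounded overlap. By (\ref{Phi}) and (\ref{PhiL}), we
can apply (\ref{wh}) to $4\Lambda^2\eta_1^2-\Phi(q_i,\cdot)$ on $B(q_i,2\eta_1)$.
Hence the function
\[
F_0=\sum_i1_{B(q_i,\eta_1)}\max\{-\Phi(q_i,\cdot),0\}
\]
has mean at most $C\eta_1^2$ on $B_{13}$. The functions
$u_i=1+(40\Lambda)^2-\Phi(q_i,\cdot)$ satisfy $u_i\ge1$ and $\Delta u_i\le2m$ on
$B_{26}$. Testing with $\chi^2/u_i$, for a cut-off function $\chi$, gives
$\avg_{B_{13}}|\nabla\log u_i|^2\le C$. Fix $\eta_1$ small in terms of $\eta$. By
(\ref{liou}) and Markov's inequality there is a curve with
\begin{equation}\label{curve}
\int_c\beta^2\,dt=o(1),\qquad\int_cF_0\,dt\le\frac{\eta^2}{2\Lambda},\qquad
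\sum_i\int_c|\nabla\log u_i|^2dt\le C(\eta,\eta_1).
\end{equation}
This curve is not stopped, and $\nabla_tc'$, $B(c',c')$ and $\nabla_t(d\pi\,c')$ are
$o(1)$ in $L^2$. The component of $c'(0)$ in the eigenspaces of $d\pi^*d\pi$ with
eigenvalue below $(1-\eta)\Lambda^2$ has length at most $2\eta$. Since
$|c'(0)|\ge\frac12$, we get $|d\pi\,c'(0)|^2\ge(1-C\eta)\Lambda^2|c'(0)|^2$. We
rescale the parameter by the factor $|d\pi\,c'(0)|\in[\frac12,2\Lambda]$. Then $c$ is
defined on $[-2,2]$, and there
\[
|d\pi\,c'|=1+o(1),\qquad|d\pi\,c'|^2-|c'|^2\ge L^2-C\eta .
\]

\emph{Convexity.} By (\ref{curve}) there is $t_0\in[-1,-1+\eta]$ with
$F_0(c(t_0))\le\eta$. Choose $q=q_i$ within $\eta_1$ of $c(t_0)$, and put
$y(t)=\Phi(q,c(t))$. Then $y(t_0)\ge-\eta$, so $u_i(c(t_0))$ is bounded. By
(\ref{curve}), $u_i$ is bounded along $c$, and $\nabla\Phi(q,\cdot)$ is bounded in
$L^2$ along $c$, uniformly in $r$.

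Regard $\Phi(q,\cdot)$ as a function on the ambient space. Its gradient $W$ has
$\bar g(W,W)=-4\Phi$, so $|W^\perp|^2=|\nabla\Phi|^2+4\Phi$. Thus $W^\perp$ is also
bounded in $L^2$ along $c$. Its ambient Hessian on $c'$ is at least
$2(|df\,c'|^2-|dx\,c'|^2)=2(|d\pi\,c'|^2-|c'|^2)$. Therefore
\[
y''\ge2L^2-C\eta+\bar g\big(W,\nabla_tc'+B(c',c')\big),
\]
and the last term is $o(1)$ in $L^1$. So $\tilde y=y-L^2(t-t_0)^2$ satisfies
\[
\tilde y(t_0+2)\ge3\tilde y(t_0)-2\tilde y(t_0-1)-C\eta .
\]
Here $\tilde y(t_0)\ge-\eta$, and $\tilde y(t_0-1)\le C\eta$ by (\ref{PhiL}). Hence
$p_-=q$ and $p_+=c(t_0+2)$ satisfy $\Phi(p_-,p_+)\ge4L^2-C\eta$ and
$s(o,p_\pm)\le1+C\eta$. Take $\eta$ small. \qed

\section{Nonnegatively curved base $(\kappa=0)$}

In this section $K_1\ge0\ge K_2$. As in Calabi's argument \cite{c}, we use
(\ref{ric}) to control the turning of $M$ along minimizing geodesics.

\begin{Lemma}\label{complete}
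$M$ is complete.
\end{Lemma}
\noindent{\bf Proof.}
Take $k=0$, so that $g_1\le\nu^2g$, and put $\mu=\log\nu$. Let $r$ be the
$g$-distance from $o$. Let $l$ be the supremum of the radii for which the closed
ball about $o$ is compact, and suppose $l<\infty$. Points with $r<l$ are joined to
$o$ by minimizing geodesics. Fix $\delta<1$ with $\delta^2+\delta/m>1$. For $l'<l$,
let $p$ be a maximum point of $\mu+\delta\log(l'-r)$ on $\{r<l'\}$. Put $r_0=r(p)$
and $t_0=l'-r_0$, and suppose $r_0>0$.

Parametrize a minimizing geodesic $\gamma$ from $p$ to $o$ by
$t=l'-r\in[t_0,l']$, and put $\omega=|(\mu\circ\gamma)'|$. By maximality,
$\int_{t_0}^{t}(\omega-\delta/\tau)\,d\tau\ge0$ for all $t$. With $t_1=t_0+r_0/2$, an
integration by parts gives $\int_{t_0}^{t_1}t^{-1}(\omega-\delta/t)\,dt\ge0$. Using
Lemma \ref{boch}, (\ref{ric}) and $\omega^2\ge2\omega\delta/t-\delta^2/t^2$, we get
\[
\int_{t_0}^{t_1}\Ric(\gamma',\gamma')\ge\int_{t_0}^{t_1}\omega^2
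\ge\frac{\delta^2}{t_0}-\frac{\delta^2}{t_1}\ge\frac{\delta^2}{t_0}-\frac2{r_0}.
\]
Apply the second variation formula to fields that are parallel on the half of
$\gamma$ next to $p$ and decrease linearly to zero on the other half. It yields a
smooth upper barrier $\bar r$ for $r$ at $p$, with $|\nabla\bar r|=1$ and
$\Delta\bar r\le2m/r_0-\delta^2/t_0$ at $p$.

With $\alpha$ as in Lemma \ref{boch}, $\log|\alpha|+\delta\log(l'-\bar r)$ has a local
maximum at $p$. So $|\nabla\log|\alpha||=\delta/t_0$, and (\ref{kato}) gives
$\Delta\bar r\ge(\delta/m-1)/t_0$. Comparing the two bounds,
\[
(\delta^2+\delta/m-1)\,r_0\le2m\,t_0 .
\]
Thus $p$ lies in a compact ball that does not depend on $l'$. Letting $l'\to l$ we
obtain $\nu\le C(l-r)^{-\delta}$. As $\delta<1$, the minimizing geodesics from $o$ in
$\{r<l\}$ have bounded $g_1$-length. Hence $\{r\le l\}$ is compact, and so is a
slightly larger ball. This contradicts the choice of $l$. \qed\\[2mm]

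By the splitting theorem, $\Sigma_1=\R^k\times\Sigma'$, where $\Sigma'$ contains no
line. As $R\to\infty$, the spaces $(\Sigma',R^{-2}g',\pi(o))$ converge to a Euclidean
cone $\mathcal C$ of nonnegative Alexandrov curvature, with compact unit sphere. On
$\mathcal C$ let $|y|$ be the distance to the vertex, and put
$2\la y,y'\ra=|y|^2+|y'|^2-d(y,y')^2$. There are no nonzero $y,y'$ with
$\la y,y'\ra=-|y||y'|$. Indeed, such a pair comes from two rays with
$d(\gamma(t),\gamma'(t))/t\to2$, and these form a line by Toponogov's theorem. The
next lemma is a form of the equality case in the Lang--Schroeder--Sturm inequality,
studied in \cite{yo,lg}. We include a proof.

\begin{Lemma}\label{cone}
There is $c>0$ such that
$\iint\la y,y'\ra\,d\omega\,d\omega\ge c(\int|y|\,d\omega)^2$ for every compactly
supported probability measure $\omega$ on $\mathcal C$.
\end{Lemma}
\noindent{\bf Proof.}
Any $u,v\in\mathcal C$ lie in a flat sector; let $u\oplus v$ be their sum there. The
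curvature condition, applied to the midpoint of $u$ and $v$, gives
$\la z,u\oplus v\ra\le\la z,u\ra+\la z,v\ra$ for all $z$. By induction and
approximation, for finite measures $\omega_1,\omega_2$ on the unit sphere there are
$u_1,u_2\in\mathcal C$ with
\[
\la u_i,u_j\ra\le a_{ij}:=\iint\la y,y'\ra\,d\omega_i\,d\omega_j .
\]
If the lemma fails, homogeneity and compactness give a probability measure $\omega$
on the unit sphere whose double integral is nonpositive. Let $\omega_1\ne0$ be its
restriction to a set of diameter less than $1$, and let $\omega_2=\omega-\omega_1$.
Then $a_{11}>0$, $a_{22}\ge0$, and
\[
\la u_1,u_2\ra\le a_{12}\le-\tfrac12(a_{11}+a_{22})\le-|u_1||u_2| .
\]
The third expression is negative, so $u_1$ and $u_2$ are nonzero and opposite. This
is impossible. \qed

\begin{Proposition}\label{factor}
The map $f$ depends only on the factor $\R^k$.
\end{Proposition}
\noindent{\bf Proof.}
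We may assume $\dim\Sigma'\ge1$, and we first show that $\nu$ is bounded. Since $M$
is complete with $\Ric\ge0$, the Brownian motion $X_t$ with generator $\Delta$,
started at $o$, exists for all time. Given $A$ and $R$, let $\tau$ be the minimum of
$R^2$ and the first time at which $s(o,X_t)=AR$. Put $Y=X_\tau$, let $Y'$ be an
independent copy of $Y$, and set $Q=2\,\EE\int_0^\tau E'(X_t)\,dt$.

Because $\Sigma'$ has nonnegative curvature and $\pi$ is harmonic,
$\Delta s(o,\cdot)^2\le2E'$. Hence $\EE\,s(o,Y)^2\le Q$. By (\ref{Phi}), the process
$\Phi(q,X_t)-2\int_0^t(E'-m)$ is a local submartingale, and it is bounded above up to
time $\tau$. So $\EE\,\Phi(q,Y)\ge\Phi(q,o)+Q-2mR^2$. We use this for $q=Y'$ and then
for $q=o$, and find
\begin{equation}\label{var}
2Q-4mR^2\le\EE\,\Phi(Y,Y')\le\EE\,s(Y,Y')^2 .
\end{equation}
In particular $Q\le(2A^2+2m)R^2$. For fixed $A$ and $R\to\infty$, Lemma \ref{cone}
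gives
\[
\EE\,s(Y,Y')^2\le2Q-2c\,(\EE\,s(o,Y))^2+o(R^2).
\]
Together with (\ref{var}), this shows that $\EE\,s(o,Y)\le R\sqrt{3m/c}$ for large
$R$. We can therefore fix $A$ so that $\tau=R^2$ with probability at least $3/4$, for
all large $R$.

Suppose $\nu$ is unbounded. The heat flow of the superharmonic function $\nu^{-1/m}$
decreases to a bounded harmonic function. This function is constant by Yau's
Liouville theorem, and it vanishes because $\inf\nu^{-1/m}=0$. So
$E'(X_t)\ge\nu(X_t)^2\to\infty$ in probability. Then $Q/R^2\to\infty$, which
contradicts the bound on $Q$.

Thus $\Lambda<\infty$. If $\Lambda>1$, Proposition \ref{bounded} and (\ref{PhiL}) give
points with $s(o,p_\pm)\le(1+\ep)r$ and $s(p_-,p_+)\ge(2-\ep)r$, for every $\ep$ and
all large $r$. In the limit they give opposite unit vectors of $\mathcal C$, which do
not exist. Hence $\nu\equiv1$. \qed

\begin{Proposition}\label{flat}
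If $\Sigma_1=\R^m$, then $M$ is totally geodesic.
\end{Proposition}
\noindent{\bf Proof.}
For a linear function $\ell\ne0$ on $\R^m$ put $U=\log|\nabla\ell|$ and
$T=\nabla^2\ell/|\nabla\ell|$. Apply Lemma \ref{boch} to the one-dimensional factor
determined by $\ell$. With (\ref{ric}) it gives
\begin{equation}\label{U}
\Delta U\ge|T|^2/m,\qquad|\nabla U|\le|T|,\qquad|dU(v)|^2\le\Ric(v,v).
\end{equation}
Let $r$ be the $g$-distance from $o$, and $B_R=\{r<R\}$. The constants below do not
depend on $\ell$ or $R$. A radial cut-off function $\chi$ for $B_R\subset B_{2R}$
satisfies
\begin{equation}\label{cacc}
\int\chi^2|T|^2\le-2m\int\chi\,\chi'\,\partial_rU .
\end{equation}
In particular $\avg_{B_R}|\nabla U|^2\le CR^{-2}$.

\emph{Step 1: coordinates adapted to $B_R$.} Suppose a minimizing geodesic of length
$l$ from $p$ to $q$ remains minimizing when prolonged beyond $q$ by $\ep l$. The
second variation formula gives $\int\Ric(\gamma',\gamma')\le C(\ep)/l$ on the half
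next to $q$. By (\ref{U}), $U$ varies by at most $C(\ep)$ on that half. For fixed
$p\in B_R$, the Bishop--Gromov inequality shows that the points $q\in B_R$ admitting
no such prolongation have volume at most $C\ep\,\vol B_R$. The same holds with $p$
and $q$ exchanged.

Fix $\ep$ small. By Fubini's theorem there are $p\in B_R$ and a set $Z\subset B_R$ of
at least half the volume such that $|U(q)-U(p)|\le C$ for all $q\in Z$ and all
$\ell$. Applying (\ref{wh}) to the superharmonic function $e^{-U/m}$, we get
$U\le U(p)+C$ on $B_{2R}$. Choose linear coordinates $y=(y^1,\dots,y^m)$ on $\R^m$
whose $g$-gradients are orthonormal at $p$. Their Gram matrix
$G=(\la\nabla y^a,\nabla y^b\ra)$ then satisfies
\begin{equation}\label{G}
G\le CI\ \mbox{ on }B_{2R},\qquad G\ge C^{-1}I\ \mbox{ on }Z .
\end{equation}

\emph{Step 2: $M$ has Euclidean volume growth.} The map $y:M\to\R^m$ is a
diffeomorphism. Let $\omega_m$ be the volume of the Euclidean unit ball. For a
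compactly supported Lipschitz function $\varphi\ge0$, the sharp Sobolev inequality of
$\R^m$ gives
\begin{equation}\label{sob}
m\omega_m^{1/m}\Big(\int\varphi^{\frac m{m-1}}\sqrt{\det G}\,dV_g\Big)^{\frac{m-1}m}
\le\int\|G\|^{\frac{m-1}2}|\nabla\varphi|\,dV_g ,
\end{equation}
where $\|G\|$ is the operator norm. With $\varphi=\chi$, (\ref{G}) and volume doubling
yield $\vol B_R\ge C^{-1}R^m$. So $\vartheta=\lim\vol B_R/(\omega_mR^m)$ is positive.

\emph{Step 3: $\vartheta=1$.} Let $\mathcal A(t,\xi)$ be the volume density in polar
coordinates at $o$, set equal to zero past the cut locus. The ratio
$\mathcal A/t^{m-1}\le1$ is nonincreasing in $t$. Let $\Xi$ be the set of directions
in which its limit is positive; they are directions of rays. For $\xi\in\Xi$ the
function $h=\mathcal A^{1/(m-1)}$ satisfies
\[
(m-1)h''+\Ric(\partial_r,\partial_r)\,h\le0,\qquad h'(0)=1,\qquad
h\ge c(\xi)\,t .
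\]
It follows that $h'\ge0$ and $\int_0^\infty t\,\Ric(\partial_r,\partial_r)\,dt<\infty$.
Hence $\int_R^{2R}\Ric(\partial_r,\partial_r)^{1/2}dt\to0$ for each $\xi\in\Xi$. These
integrals are uniformly bounded, by the second variation formula on a ray. By
(\ref{U}) and dominated convergence, the directions in $\Xi$ contribute $o(R^{m-1})$
to $\int_{B_{2R}\setminus B_R}|\partial_rU|$. The other directions sweep out a volume
$o(R^m)$ in $B_{2R}$, so by the Cauchy--Schwarz inequality they also contribute
$o(R^{m-1})$. Now (\ref{cacc}) gives $R^2\avg_{B_R}|T|^2\to0$, uniformly in $\ell$.

Consequently $R^2\avg_{B_R}|\nabla G|^2\to0$. By (\ref{G}) the mean of $G$ on $B_R$
lies between $C^{-1}I$ and $CI$, and we change $y$ linearly so that it equals $I$.
Then $G$ is bounded on $B_R$, and $\avg_{B_R}|G-I|\to0$ by the Poincar\'e inequality.
Take $\varphi=\min\{1,(R-r)_+/(\ep R)\}$ in (\ref{sob}). Letting $R\to\infty$ and then
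$\ep\to0$, we obtain $\vartheta^{(m-1)/m}\le\vartheta$. Thus $\vartheta=1$, and $M$ is
flat by the equality case of Bishop's theorem. By (\ref{ric}), $B=0$. \qed\\[2mm]

Lemma \ref{boch} uses the curvatures only at $p$ and $f(p)$. Inequality (\ref{ric})
holds as soon as $K_1(p)\ge\max\{0,K_2(f(p))\}$, because $f$ decreases areas. So the
proofs of Lemma \ref{complete} and Proposition \ref{flat} are valid under this
pointwise condition, with $\Sigma_2$ not necessarily complete.

\section{Negatively curved target $(\kappa<0)$}

In this section $\Ric_1\ge0$ and $K_1\ge-1\ge K_2$. We take $k=0$, assume that $f$ is
not constant, and put $L_*=\sup\lambda_1\in(0,1]$. Balls are now those of $\Sigma_1$,
centered at $o$ unless stated otherwise, and $\vol$ is the $g_1$-volume. The metric
$g$ need not be complete.

Let $d=d_1(z,\cdot)$. Let $\psi$ be the distance from $f$ to a point of $\Sigma_2$,
and $v$ the distance from $f$ to a complete geodesic. The comparison theorems and
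(\ref{lap}) give
\begin{equation}\label{compd}
\Delta d\le\frac{m-1}d+\coth d\,\big(1+E-|\nabla d|^2\big),
\end{equation}
and, where $\psi$ and $v$ are positive,
\begin{equation}\label{compv}
\Delta\psi\ge E-|\nabla\psi|^2,\qquad\Delta v\ge\tanh v\,\big(E-|\nabla v|^2\big).
\end{equation}
The three differences on the right are nonnegative. Let $u$ be $\psi$ or $v$, and
suppose that $Du=b\,Dd$ at a point. There $g\le g_1-du\otimes du$, so
$(1-b^2)|\nabla d|^2\ge1$. Since $|\nabla u|^2=b^2|\nabla d|^2$, we have
\begin{equation}\label{touch}
|\nabla d|^2\ge(1-b^2)^{-1},\qquad1+E-|\nabla d|^2\le E-|\nabla u|^2 .
\end{equation}
We also recall that a point at which a smooth function touches $d$ from below is not
in the cut locus of $z$.

The first lemma prolongs almost null segments. It adapts the barrier argument of
Bartnik and Simon \cite{bs}.

\begin{Lemma}\label{peel}
Given $\delta\in(0,1)$, $A\ge5$ and $\ep>0$, there is $\ep_1>0$ such that the
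following holds for large $R$. If $\delta R/2\le d(y)\le4R$ and
$\psi(y)-\psi(z)\ge d(y)-\ep_1R$, then there is $y'$ with $d(y')=AR$ and
$\psi(y')-\psi(z)\ge(A-\ep)R$.
\end{Lemma}
\noindent{\bf Proof.}
Define $h$ on $[\delta R/4,AR]$ by $h(\delta R/4)=\delta R/4$ and
$h'=(1+a(t/R)^{2m})^{-1/2}$. Choose $a>0$, independent of $R$, so that
$h(AR)\ge(A-\ep)R$. There is $\ep_1>0$ with $h(t)\le t-2\ep_1R$ for $t\ge\delta R/2$.
For large $R$ we have $h'\coth t\le1$.

The function $\psi-\psi(z)-h(d)$ is nonpositive on the inner boundary of the annulus
$\{\delta R/4\le d\le AR\}$, and positive at $y$. At an interior maximum we would have
$\psi>0$, since otherwise the function increases toward $z$. Then
(\ref{compd})--(\ref{touch}) and $h''<0$ would give
\[
0\le h''|\nabla d|^2+\frac{(m-1)h'}d\le\frac{h''}{1-h'^2}+\frac{(m-1)h'}d
=-\frac{h'}d<0 .
\]
So the maximum is attained on the outer boundary. \qed\\[2mm]

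We call $R$ \emph{$\ep$-straight} if there are $z\in\bar B_{8R}$ and points $p_\pm$ with
\[
d_1(z,p_\pm)\ge R/\ep,\qquad
d_2(f(p_+),f(p_-))\ge L_*\big(d_1(z,p_+)+d_1(z,p_-)\big)-\ep R .
\]

\begin{Lemma}\label{straight}
For each $\ep\in(0,1)$, the integers $j\ge1$ for which $2^j$ is $\ep$-straight have
upper density at least $1/2$.
\end{Lemma}
\noindent{\bf Proof.}
If $L_*<1$, then $M$ is complete, and Proposition \ref{bounded} applies with $L=L_*$.
Taking $r=2R/\ep$, and $\ep^2/6$ in place of $\ep$, we see that every large $R$ is
$\ep$-straight, with $z=o$.

Suppose $L_*=1$, so that $\nu$ is unbounded. Fix $\delta$ by $128\delta^2=2^{-4m}$, and
let $0<L<1$. Call $R$ \emph{steep} if there are $x,y\in\bar B_{4R}$ with
$d_1(x,y)\ge\delta R$ and $d_2(f(x),f(y))\ge L\,d_1(x,y)$.

If $L$ is close to $1$, every large steep $R$ is $\ep$-straight. To see this, let $z$
be a midpoint of $x$ and $y$, and let $A=\max\{5,1/\ep\}$. Write $\approx$ for equality
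up to a multiple of $R$ that can be made arbitrarily small by taking $L$ close to $1$.
Since $f$ is $1$-Lipschitz, $d_2(f(x),f(z))\approx d_1(x,z)$, and Lemma \ref{peel}
applies to $\psi=d_2(f(x),f)$ and the point $y$. It gives $p_+$ with $d_1(z,p_+)=AR$
and $d_2(f(x),f(p_+))\approx d_1(x,z)+AR$. Then $d_2(f(z),f(p_+))\approx AR$, and the
lemma applies to $\psi=d_2(f(p_+),f)$ and the point $x$. It gives $p_-$ with
$d_1(z,p_-)=AR$ and $d_2(f(p_+),f(p_-))\approx2AR$, as required.

It remains to show that, for each $L$, the steep dyadic radii have upper density at
least $1/2$. Put
\[
\varphi=(\nu_0^{-1/m}-\nu^{-1/m})_+,\qquad\nu_0^2=1+\frac2{1-L},\qquad
I(R)=\int_{B_R}\varphi^2E\,dV_g .
\]
By Lemma \ref{boch}, $\varphi$ is subharmonic. It is bounded by $1$ and not
identically zero, and $(1-L)E\ge2$ on its support. Let $R$ be large and not steep. We
prove that
\begin{equation}\label{two}
I(R)\le2^{-4m}I(2R),\qquad I(cR)\le CR^m,
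\end{equation}
with positive constants $c$, $C$ independent of $R$. Choose
$q\notin f(\bar B_{4R})$, and normalize $\psi=d_2(q,f)-d_2(q,f(o))$. Write
$E_\perp=E-|\nabla\psi|^2$.

For the first inequality, let
$\hat\psi(x)=\max_{y\in\bar B_{4R}}(\psi(y)-L\,d_1(x,y))$. Then $|D\hat\psi|\le L$, and
$0\le\hat\psi-\psi\le(1-L)\delta R$ on $B_{4R}$ because $R$ is not steep. By
(\ref{lap}),
\[
\la\nabla(\psi-\hat\psi),\nabla\psi\ra
\ge|\nabla\psi|^2-\tfrac L2\big(|\nabla\psi|^2+1+E\big)\ge(1-L)E-E_\perp-1 .
\]
The function $w=1-(\hat\psi-\psi)/(2(1-L)\delta R)$ takes values in $[\frac12,1]$. If
$(1-L)\delta R\ge1$, then on the support of $\varphi$ in $B_{4R}$
\[
\dv(w\nabla\psi)\ge\frac{E_\perp}2+\frac{(1-L)E-E_\perp-1}{2(1-L)\delta R}
\ge\frac E{4\delta R}.
\]
Let $\chi$ be a cut-off function for $B_R\subset B_{2R}$ with $|D\chi|\le1/R$. Multiply
by $(\varphi\chi)^2$ and integrate by parts, using $|w\nabla\psi|^2\le E$. As $\varphi$
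is subharmonic, we obtain
\[
\int\varphi^2\chi^2E\le64\delta^2R^2\int|\nabla(\varphi\chi)|^2
\le64\delta^2R^2\int\varphi^2|\nabla\chi|^2\le128\delta^2I(2R).
\]

For the second inequality, fix $L<L'<L''<1$ and $r_0$ with $L'\coth r_0\le L''$. Let
$d=d_1(o,\cdot)$, and put $\zeta=\psi-L'd+(L'-L)R$ on $\bar B_R$. Then $\zeta\le0$ on
$\partial B_R$, $\zeta\le2R$, and $\zeta\ge2cR$ on $B_{cR}$ for $c=(L'-L)/4$. Where
$d\ge r_0$, (\ref{compd}) and (\ref{compv}) give
\begin{eqnarray*}
\Delta\zeta+2\la\nabla\zeta,\nabla\psi\ra&\ge&(1-L'')E-1-\frac{m-1}d\\
&&+\,|\nabla\psi|^2-2L'\la\nabla\psi,\nabla d\ra+L''|\nabla d|^2 ,
\end{eqnarray*}
and the last line is nonnegative. On the fixed ball $B_{r_0}$ the left side is at
least $-C/d$. The vector field $\zeta_+\nabla\zeta+\zeta_+^2\nabla\psi$ vanishes on
$\partial B_R$, and its divergence is at least
$\zeta_+(\Delta\zeta+2\la\nabla\zeta,\nabla\psi\ra)$. Integrating, and using
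$dV_g\le dV_{g_1}$ and $\vol B_R\le CR^m$, we get
$\int_{B_R}\zeta_+E\,dV_g\le CR^{m+1}$. This proves (\ref{two}).

If the steep dyadic radii had upper density less than $1/2$, then for large $j$ at
least half of the radii $2,\dots,2^j$ would not be steep. Since $I$ is nondecreasing
and eventually positive, the first inequality in (\ref{two}) would give
$I(c2^j)\ge C^{-1}2^{2mj}$. This contradicts the second one at large radii $2^j$ that
are not steep. \qed\\[2mm]

We call $R\ge1/\delta$ \emph{$\delta$-good} if $f(B_{2R})$ lies within $\delta R$ of a
complete geodesic and
\[
\vol\big(B_{2R}\cap\{\lambda_1<L_*/2\}\big)\le\delta\,\vol B_R .
\]

\begin{Lemma}\label{good}
For each $\delta>0$ there is $\ep>0$ such that every large $\ep$-straight radius is
$\delta$-good.
\end{Lemma}
\noindent{\bf Proof.}
Put $r_\pm=d_1(p_\pm,\cdot)$, $\psi_\pm=d_2(f(p_\pm),f)$ and $l=d_2(f(p_+),f(p_-))$.
The function $W=L_*(r_++r_-)-l$ is nonnegative and $2$-Lipschitz. It satisfies
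$W(z)\le\ep R$, and $\Delta_1W\le C\ep/R$ on $B(z,24R)$ for small $\ep$. By (\ref{wh})
on $\Sigma_1$, its mean on $B(z,12R)$ is at most $C\ep R$. By the Bishop--Gromov
inequality we obtain the Abresch--Gromoll type bound $W\le\ep'R$ on $B_{3R}$, where
$\ep'=C\ep^{1/(m+1)}$. Since $\psi_\pm\le L_*r_\pm$ and $l\le\psi_++\psi_-$, on $B_{3R}$
we have
\[
\psi_++\psi_--l\le\ep'R,\qquad0\le L_*r_+-\psi_+\le\ep'R .
\]
As $K_2\le-1$, the first inequality places $f(B_{3R})$ within $\ep'R/2+C$ of the
geodesic through $f(p_+)$ and $f(p_-)$.

Let $u=\ep'R-(L_*r_+-\psi_+)$, so that $0\le u\le\ep'R$, and let $\chi$ be a cut-off
function for $B_{2R}\subset B_{3R}$. Laplacian comparison on $\Sigma_1$ gives
\begin{eqnarray*}
\int\chi\big(L_*-g_1(D\psi_+,Dr_+)\big)\,dV_{g_1}
&=&-\int\chi\,g_1(Du,Dr_+)\,dV_{g_1}\\
&\le&\int u\Big(\frac{m-1}{r_+}\chi+|D\chi|\Big)dV_{g_1}\le C\ep'\vol B_R .
\end{eqnarray*}
The integrand on the left is nonnegative, and it is at least $L_*/2$ on
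$B_{2R}\cap\{\lambda_1<L_*/2\}$. Take $\ep$ small. \qed\\[2mm]

The last lemma uses the measure estimate of Cabr\'e \cite{cab}, in the form proved
under a Ricci bound by Wang and Zhang \cite{wz}. Let $\Ric_1\ge0$ and $a>0$, let $v$ be
continuous on a closed ball, and let $Y$ be a closed subset of its interior. Let
$\Gamma$ be the set of maximum points of the functions $v-\frac a2d_1(y,\cdot)^2$,
$y\in Y$. If $\Gamma$ lies in the interior and $v$ is $C^2$ near $\Gamma$, then
\begin{equation}\label{abp}
\vol Y\le\int_\Gamma\Big(1-\frac{\Delta_1v}{ma}\Big)^mdV_{g_1}.
\end{equation}

\begin{Lemma}\label{decay}
There is $\delta>0$, depending on $m$ and $L_*$, with the following property. Let $R$
be $\delta$-good, and let $v$ be the distance from $f$ to any complete geodesic. If
$S=\sup_{B_{2R}}v\le\delta R$, then $\sup_{B_R}v\le2^{-8}S$.
\end{Lemma}
\noindent{\bf Proof.}
Suppose $v(x_0)>2^{-8}S$ for some $x_0\in B_R$. Take $a=16S/R^2$ and
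$Y=\bar B(x_0,R/64)$. For $y\in Y$ and $d=d_1(y,\cdot)$, let $x$ maximize
$v-\frac a2d^2$ on $\bar B_{2R}$. Comparison with $x_0$ shows that the maximum is at
least $2^{-9}S$. Hence $v(x)\ge2^{-9}S$ and $d(x)\le R/\sqrt8$, so $x$ is an interior
point. Since $R\ge1/\delta$, we have $aR\le16\delta\min\{S,1\}$. Thus
$\tanh v(x)\ge2aR$ if $\delta$ is small.

At $x$ we have $Dv=a\,d\,Dd$, so $|Dv|\le6\delta$. Also $\Delta_1v\le ma$, and
$D^2v\le a\big(g_1+d\,(g_1-Dd\otimes Dd)\big)$ because $d\coth d\le1+d$. By
(\ref{lap}) and (\ref{touch}),
\[
\Delta v\le\Delta_1v+aE+aR\big(E-|\nabla v|^2\big).
\]
If $x=y$, the terms containing $d$ are absent and the same inequality holds. Combining
it with (\ref{compv}), we get
\[
aR\big(E-|\nabla v|^2\big)-aE\le\Delta_1v\le ma .
\]
As $|\nabla v|^2\le36\delta^2(1+E)$, this forces $E\le C\delta$. For small $\delta$ we
conclude that $\lambda_1<L_*/2$ and $\Delta_1v\ge-a$ at $x$. Now (\ref{abp}) gives
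$\vol Y\le3\delta\,\vol B_R$, whereas $\vol Y\ge128^{-m}\vol B_R$ by the Bishop--Gromov
inequality. This is a contradiction for small $\delta$. \qed

\begin{Proposition}\label{geod}
The image of $f$ lies on a geodesic.
\end{Proposition}
\noindent{\bf Proof.}
Take $\delta$ from Lemma \ref{decay}, and let $N(j)$ be the number of $\delta$-good
radii among $2,\dots,2^j$. By Lemmas \ref{straight} and \ref{good}, $N(j)-j/4$ is
unbounded above. As in Pliss' lemma, consider the infinitely many $j$ at which it
exceeds all its earlier values. For such $j$ the radius $2^j$ is good, and
$N(j)-N(i)\ge(j-i)/4$ for $1\le i<j$.

Let $\gamma_j$ be a geodesic as in the definition of a good radius, and let $S_i$ be
the supremum of $\mathrm{dist}(f,\gamma_j)$ on $B_{2^{i+1}}$. Then $S_j\le\delta2^j$
and $S_{i-1}\le S_i$. By Lemma \ref{decay}, $S_{i-1}\le2^{-8}S_i$ whenever $2^i$ is
good and $S_i\le\delta2^i$. Downward induction on $i$ gives
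\[
S_i\le2^{-8(N(j)-N(i))}S_j\le\delta\,2^i\,2^{-(j-i)} .
\]
So $\mathrm{dist}(f,\gamma_j)\to0$ locally uniformly as $j\to\infty$. A subsequence of
the $\gamma_j$ converges to a geodesic containing the image of $f$. \qed

\section{Proof of main results}

\noindent{\bf Proof of Theorem \ref{main}.}
The hypotheses lift to the universal covers and the conclusions descend, so we may
assume both factors simply connected. If $\kappa>0$, then $M$ is compact, and $(i)$
follows from \cite[Theorem 1$(i)$]{ls}. If $\kappa=0$, Proposition \ref{factor} shows
that $M=M_0\times\Sigma'$, where $M_0$ is an entire maximal graph over $\R^k$. It is
totally geodesic by Proposition \ref{flat} if $k\ge2$, and it is a geodesic or a point
otherwise. If $\Ric_1>0$ somewhere, then $k=0$. This proves $(ii)$. If $\kappa<0$, we
multiply both metrics by $|\kappa|$ and apply Proposition \ref{geod}. \qed\\[3mm]
\noindent{\bf Proof of Proposition \ref{heinz}.}
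Let $\pi_1:M\to\Sigma_1$ be the projection, and regard $Z=d\pi_1(H)$ as a vector field
on $\Sigma_1$. Since $H$ is normal, $|Z|\le\sigma_1|H|\le\sinh\theta\,|H|$. Since $H$
is parallel, $|H|$ is constant, and $d\pi_1$ conjugates $DZ$ to $-A_H$, where
$g(A_Hu,v)=\bar g(B(u,v),H)$. Hence $\dv_{g_1}Z=-\bar g(H,H)=|H|^2$. Let $d$ be the
distance to the center of $B_r$, and integrate this identity against
$\min\{1,(r-d)_+/\ep\}$. The Bishop--Gromov inequality gives
\[
|H|^2\le|H|\,\sup_{B_r}\sinh\theta\cdot\frac1\ep
\Big(\frac{r^m}{(r-\ep)^m}-1\Big).
\]
Let $\ep\to0$. \qed\\[2mm]
Under the hypothesis of Corollary \ref{cor}, Proposition \ref{heinz} gives $H=0$, and
the corollary follows.\\

Finally we show that in Theorem \ref{main}$(iii)$ the graph need not be totally
geodesic. We use metrics of the kind introduced by Kasue and Washio \cite{kw}, which
serve the same purpose for minimal graphs in \cite{cgmr}. For $m\ge4$, consider on
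$\R\times\R^{m-1}$
\[
g_1=N(r)^2dt^2+dr^2+\eta(r)^2g_{S^{m-2}},\qquad
\eta(r)=\frac12\int_0^r\big(1+(1+s^2)^{-1/4}\big)\,ds .
\]
Here $r/2\le\eta\le r$ and $-\eta''/\eta\ge\frac14(1+r^2)^{-5/4}$. Let $\rho\ge0$ be a
nonzero smooth radial function with compact support, and put
\[
N=1+\ep\int_r^\infty\eta(s)^{2-m}\int_0^s\rho\,\eta^{m-2}\,d\tau\,ds .
\]
Then $N\ge1$ is bounded and nonconstant, $N'\le0$, and
$|N''|\le C\ep(1+r)^{-3}$. The metric is complete with bounded curvature, and the
eigenvalues of its Ricci tensor are
\[
\frac{\ep\rho}N,\qquad-\frac{N''}N-(m-2)\frac{\eta''}\eta,\qquad
-\frac{\eta''}\eta+(m-3)\frac{1-\eta'^2}{\eta^2}-\frac{N'\eta'}{N\eta}.
\]
They are nonnegative for small $\ep>0$.

The function $u=t/2$ has $|Du|=1/(2N)\le1/2$. The field $Du/\sqrt{1-|Du|^2}$ is a
function of $r$ times $\partial_t$, so it is divergence free, and the graph of $u$ is
maximal. It is not totally geodesic, since $|Du|$ is not constant. Choose $\kappa<0$
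below $\inf K_1$. Let $\Sigma_2$ be the $n$-dimensional hyperbolic space of curvature
$\kappa$, or $\R$ if $n=1$, and let $\gamma$ be a unit speed geodesic in it. The graph
of $f=\gamma\circ u$ is complete and maximal, has bounded hyperbolic angle, and is not
totally geodesic. In particular, under $\Ric_1\ge0$ and $K_1\ge K_2$ alone, the
integrability hypothesis of \cite{ls} cannot be dropped without allowing the
alternative in Theorem \ref{main}$(iii)$.

\end{document}
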